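\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\def\R{{\mathbb R}}
\def\T{{\mathbb T}}
\def\ep{\epsilon}
\def\LL{{\cal L}}
\def\NN{{\cal N}}
\def\diam{\operatorname{diam}}
\def\diag{\operatorname{diag}}
\def\qed{\hfill\rule{6pt}{6pt}\bigskip}
\def\st#1{\bigskip\noindent{\bf #1.}}
\def\pf#1{\medskip\noindent{\it #1.}}

\begin{document}

\begin{center}
{\Large\bf Sharp bounds for the decay of ball diameters\\ at arbitrary points of Anosov flows}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent
{\it Abstract.} We compare the diameters of the images at time $t$ of two concentric balls on a local stable manifold of an Anosov flow. Stoyanov proved that their ratio stays bounded when the centre is Lyapunov regular. We determine how fast it can grow without that assumption. If the contraction rates lie between $a$ and $\kappa a$, where $\kappa>2$, and the flow is $C^r$ with $r>\kappa$, then at every point the ratio is at most $\exp(Ct^\beta)$, with $\beta=\log 2/\log\frac{2(\kappa-1)}{\kappa-2}<1$. This exponent is optimal for every $\kappa$, and for $r<\kappa$ the ratio can grow exponentially. The upper bound comes from a polynomial normal form which needs no spectral assumption and has degree $O(t^\beta)$.

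\section{\sc Introduction}

Take a differential equation $\dot x=f(t,x)$ in $\R^n$ with an asymptotically stable zero solution, and let it transport two concentric balls about $0$. For a linear equation the ratio of the diameters of the two images never changes. Stoyanov \cite{St2} asked whether the ratio stays bounded for non-linear equations, and showed that it does under a Lyapunov regularity condition. We study what remains true when this condition is dropped.

As in \cite{St2}, we work with an Anosov flow $\phi_t$ on a compact Riemann manifold $M$. Let $B^s(x,\delta)$ be the closed ball of radius $\delta$ about $x$ in the local strong stable manifold $W^s_{\ep_0}(x)$, and put
$$\Delta_t(x;\delta_1,\delta_2)=\frac{\diam\phi_t(B^s(x,\delta_2))}{\diam\phi_t(B^s(x,\delta_1))}\;,\qquad 0<\delta_1<\delta_2\;.$$
Theorem 1.1 in \cite{St2} states, for $C^2$ flows, that $\Delta_t\le K(\delta_1,\delta_2)G(x)$ whenever $x$ is Lyapunov regular and $\delta_2\le\omega(x)$. Here $G$ and $\omega$ vary slowly along orbits, but they are not uniform in $x$.

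To treat all points we only need bounds for the contraction rates. Call $x$ {\it $(a,b,D)$-pinched} if for all $s,t\ge0$
\begin{align}
\|d\phi_t(\phi_s(x))\,v\|&\le D e^{-at}\|v\|\;, && v\in E^s(\phi_s(x))\;,\label{p1}\\
\|d\phi_t(y)\,v\|&\ge D^{-1}e^{-bt}\|v\|\;, && y\in W^s_{\ep_0}(x),\ v\in E^s(y)\;.\label{p2}
\end{align}
A point is {\it $\kappa$-pinched} if it is $(a,\kappa a,D)$-pinched for some $a>0$ and $D\geq 1$. The flow is {\it $\kappa$-pinched} if all points are, with the same $a$ and $D$. By compactness, every Anosov flow is $\kappa$-pinched for all large $\kappa$. For $\kappa>2$ define
$$\beta(\kappa)=\frac{\log 2}{\log\frac{2(\kappa-1)}{\kappa-2}}\;.$$
This function increases from $0$ to $1$ on $(2,\infty)$.

\st{Theorem 1.1} {\it Let $r>\kappa>2$ and let $\phi_t$ be a $C^r$ Anosov flow. Given $a>0$ and $D\ge1$, there are $C,\delta_0>0$ such that for every $(a,\kappa a,D)$-pinched point $x$, all $0<\delta_1<\delta_2\le\delta_0$ and all $t\ge0$,}
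\begin{equation}\label{main}
\frac{1}{CK}\,\frac{\delta_2}{\delta_1}\le\Delta_t(x;\delta_1,\delta_2)\le\Big(C\,\frac{\delta_2}{\delta_1}\Big)^{K}\;,\qquad K=1+C\Big(\frac{t}{|\log\delta_2|}\Big)^{\beta(\kappa)}.
\end{equation}

For smooth flows no hypothesis is left.

\st{Corollary 1.2} {\it For every $C^\infty$ Anosov flow there are $\beta<1$ and $C,\delta_0>0$ such that
$$\diam\phi_t(B^s(x,\delta_2))\le(C\delta_2/\delta_1)^{C(1+t)^\beta}\diam\phi_t(B^s(x,\delta_1))$$
for all $x\in M$, $t\ge0$ and $0<\delta_1<\delta_2\le\delta_0$. In particular, at every point the upper and lower exponential rates of decay of $\diam\phi_t(B^s(x,\delta))$ do not depend on $\delta\le\delta_0$.}

\bigskip

For example, the geodesic flow of a compact manifold with sectional curvature in $[-9,-1]$ is $3$-pinched, and one may take $\beta=1/2$. Reversing time gives the same estimates for Bowen balls on unstable manifolds.

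Neither the exponent nor the smoothness threshold can be lowered.

\st{Theorem 1.3} {\it Let $\kappa>2$. In each of the following cases there are a transitive Anosov flow and a point $x$ for which the stated relation holds for all sufficiently small $0<\delta_1<\delta_2$, where $\Delta_t=\Delta_t(x;\delta_1,\delta_2)$.}

(a) {\it The flow is $C^\infty$, $\dim E^s=3$, the point $x$ is $\kappa$-pinched, and}
$$\limsup_{t\to\infty}\,t^{-\beta(\kappa)}\log\Delta_t>0\;.$$

(b) {\it Any $\beta'<\beta(\kappa)$ is given, the flow is $C^\infty$ and $\kappa$-pinched, and}
$$\limsup_{t\to\infty}\,t^{-\beta'}\log\Delta_t=\infty\;.$$

(c) {\it Any $r\in(1,\kappa)$ is given, the flow is $C^r$ and $\kappa$-pinched, $\dim E^s=3$, and}
$$\limsup_{t\to\infty}\,t^{-1}\log\Delta_t>0\;.$$

At the borderline $r=\kappa$ the growth is still subexponential (Remark 3.3). So, for $\kappa>2$, subexponential growth holds for all $\kappa$-pinched $C^r$ Anosov flows if and only if $r\ge\kappa$. In (b) the dimension increases as $\beta'\to\beta(\kappa)$. We do not determine the best exponent when the dimension is fixed and the whole flow is required to be $\kappa$-pinched.

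On the set $\LL$ of Lyapunov regular points, the theorem of \cite{St2} can also be sharpened. The radius $\omega(x)$ can be made constant, $K(\delta_1,\delta_2)$ can be taken to be $\delta_2/\delta_1$, and $C^2$ smoothness is not needed. All three facts follow from the next statement.

\st{Theorem 1.4} {\it Let $\phi_t$ be a $C^r$ Anosov flow, $r>1$. There is $\delta_0>0$ such that for every $\ep>0$ some Lyapunov $\ep$-regularity function $G:\LL\to[1,\infty)$ satisfies
$$\frac1{G(x)}\le\frac{\diam\phi_t(B^s(x,\delta))}{\delta\,\|d\phi_t(x)|_{E^s(x)}\|}\le G(x)$$
for all $x\in\LL$, $t\ge0$ and $0<\delta\le\delta_0$.}

\bigskip

The interest in $\Delta_t$ comes from spectral estimates for Ruelle transfer operators, where its uniform boundedness is part of the ``regular distortion'' hypothesis of \cite{St1}. That hypothesis was verified in \cite{St3} under a pinching condition which covers $C^2$ flows with $\kappa<2$, and under a variant involving a dominated splitting. It was verified in \cite{DMS} for flows arising from projective Anosov groups. Versions for cylinders meeting a Pesin set appear in \cite{St4}. For an arbitrary point of a general Anosov flow we know of no earlier improvement of the trivial bound $\Delta_t\le Ce^{(b-a)t}\delta_2/\delta_1$. Transfer operators are not considered in this paper.

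The main step is Proposition 3.1. Up to a change of variable close to the identity, the time $n$ map on a stable ball is a polynomial of degree $O(n^{\beta(\kappa)})$. Normal forms of bounded degree are known under a narrow band condition \cite{GK} and along Lyapunov regular orbits \cite{KS,Me}. From that theory we take the principle that sufficiently small terms can be absorbed into the coordinates. Replacing each iterate by a Taylor polynomial is also familiar from Yomdin's work \cite{Y}. What is added here is a weighted norm which controls the degree without any splitting of $E^s$.

The examples exchange the slow and fast directions after longer and longer intervals of time. Such intervals appear as ``trains'' in the study of non-autonomous basins \cite{AM,PS}, and the recursion (\ref{rec}) is of the type used by Forn\ae ss \cite{F}. Theorem 1.4 is obtained by the classical Lyapunov--Perron argument (see \cite{BP}).

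Section 2 fixes the charts and recalls two polynomial inequalities. Theorems 1.1 and 1.4 are proved in section 3, and Theorem 1.3 in section 4.

\section{\sc Preliminaries}

Let $M$ be a compact smooth Riemann manifold and $\phi_t$ a $C^r$ Anosov flow on it, $1<r<\infty$. Non-integer values of $r$ refer to H\"older classes. We write $E^s$ for the strong stable bundle and fix a small size $\ep_0>0$ for the local stable manifolds. For a map $F$ between normed spaces put
$$\ell(F,\rho)=\sup\{\|F(u)\|:\|u\|\le\rho\}\;.$$

The stable manifold theorem (see \cite{HPS}) provides charts $\Phi_x$ from a ball of fixed radius in $E^s(x)$ into $W^s_{\ep_0}(x)$, with $\Phi_x(0)=x$ and $d\Phi_x(0)={\rm id}$. They are uniformly $C^r$ and uniformly bi-Lipschitz. Given $x$, set
$$x_j=\phi_j(x),\quad f_j=\Phi_{x_{j+1}}^{-1}\circ\phi_1\circ\Phi_{x_j},\quad A_j=df_j(0),\quad F_n=f_{n-1}\circ\dots\circ f_0\;.$$
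There are constants $r_0\in(0,1)$, $a_0>0$ and $C_0\ge1$, depending only on the flow and on $r$, with the following properties. Each $F_n$ is a diffeomorphism of the ball $\|u\|\le r_0$ in $E^s(x)$ onto its image, and there
\begin{equation}\label{contr}
\|F_n(u)\|\le C_0e^{-a_0n}\|u\|\;,\qquad\|A_j^{\pm1}\|\le C_0\;.
\end{equation}
For $C_0\delta\le r_0$ and $n\le t<n+1$,
\begin{equation}\label{diam}
C_0^{-1}\ell(F_n,\delta/C_0)\le\diam\phi_t(B^s(x,\delta))\le C_0\,\ell(F_n,C_0\delta)\;.
\end{equation}
Finally, on a ball of fixed radius containing the points $F_j(u)$, Taylor's formula gives
\begin{equation}\label{taylor}
f_j(v)=A_jv+\sum_{2\le d<r}Q_{j,d}(v,\dots,v)+S_j(v)\;,
\end{equation}
where $Q_{j,d}$ is $d$-linear, $\|Q_{j,d}\|\le C_0$ and $\|S_j(v)\|\le C_0\|v\|^r$.

\st{Lemma 2.1} {\it Let $P\ne0$ be a polynomial map of degree at most $K$ between finite-dimensional normed spaces, with $P(0)=0$. Then for $0<\rho_1\le\rho_2$,}
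$$\frac{\rho_2}{2K\rho_1}\le\frac{\ell(P,\rho_2)}{\ell(P,\rho_1)}\le\Big(\frac{2\rho_2}{\rho_1}\Big)^K.$$

\pf{Proof} Let $g$ be a real polynomial of degree at most $K$ with $|g|\le1$ on $[-1,1]$. Chebyshev's inequality gives $|g(\tau)|\le(2|\tau|)^K$ for $|\tau|\ge1$, and Bernstein's inequality gives $|g'(\tau)|\le K/\sqrt{1-\tau^2}$ for $|\tau|<1$ (see \cite{BE}). If $g(0)=0$, the latter implies $|g(\tau)|\le2K|\tau|$ on $[-1,1]$. Apply these to $g(\tau)=\xi(P(\tau u))/\ell(P,\|u\|)$, where $\xi$ is a linear functional of norm one. Take $\|u\|=\rho_1$ for the upper bound and $\|u\|=\rho_2$ for the lower bound.\qed

\section{\sc Estimates of ball diameters}

\subsection{\sc Polynomial models}

Let $r>\kappa>2$, $b=\kappa a$ and $\beta=\beta(\kappa)$, and let $x$ be $(a,b,D)$-pinched. In this subsection $C$ denotes constants depending only on the flow and on $r,\kappa,a,D$. The same applies to the meaning of ``sufficiently small''. Theorem 1.1 will follow from Lemma 2.1 and the next result.

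\st{Proposition 3.1} {\it For every sufficiently small $\delta>0$ and every $n\ge0$ there are a polynomial map $P_n:E^s(x)\to E^s(x_n)$ and a continuous map $h_n$ of the ball $\|u\|\le\delta$ into $E^s(x)$ such that, on this ball,
$$P_n=F_n\circ h_n\;,\qquad\|h_n(u)-u\|\le\tfrac12\|u\|\;,$$
and $\deg P_n\le1+C(n/|\log\delta|)^\beta$.}

\bigskip

We begin by choosing norms and parameters. On $E^s(x_j)$ let
$$|v|_j=\sup_{n\ge j}e^{a(n-j)}\|A_{n-1}\cdots A_jv\|\;,$$
the empty product being the identity. By (\ref{p1}), $\|v\|\le|v|_j\le D\|v\|$, and clearly $|A_jv|_{j+1}\le e^{-a}|v|_j$.

Put $p=1/\beta>1$ and $\lambda=|\log\delta|/4$. Given a polynomial $P:E^s(x)\to E^s(x_n)$ with $P(0)=0$, let $P^{(k)}$ be its homogeneous part of degree $k$, and set
$$|P^{(k)}|=\sup_{\|u\|\le1}|P^{(k)}(u)|_n\;,\qquad\NN(P)=\sum_{k\ge1}e^{\lambda(k^p-k)}|P^{(k)}|\;.$$

The definition of $\beta$ says that $2^{1-p}=1-\frac1{\kappa-1}$. The convex function $d\mapsto d^{1-p}$ lies, for $d\ge2$, above the line through its values at $1$ and $2$. Hence
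\begin{equation}\label{conv}
d^{1-p}\ge1-\frac{d-1}{\kappa-1}=\frac{\kappa-d}{\kappa-1}\;,\qquad d\ge2\;.
\end{equation}
Define real numbers $K_n,\sigma_n\ge0$ by
\begin{equation}\label{Kn}
\lambda K_n^p=(\kappa-1)(an-\sigma_n)\;,\qquad\sigma_n=\frac{\lambda K_n}{2\kappa}\;.
\end{equation}
These equations have a unique solution. The sequence $K_n$ increases and satisfies $K_n\le C(n/\lambda)^\beta$. Let
$$\theta_n=\exp\Big(-\frac{\lambda}{2\kappa}\max\{K_n,2\}\Big)\;.$$
For $\lambda\ge1$ and $k\ge2$, at most $C\lambda k^p$ indices $n$ have $K_n<k+1$. Therefore
\begin{equation}\label{sum}
\sum_{n\ge0}\theta_n\le C\lambda\sum_{k\ge2}k^pe^{-\lambda k/(2\kappa)}\longrightarrow0\qquad\text{as }\delta\to0\;.
\end{equation}

The polynomials are defined by $P_0={\rm id}$ and
$$T_n=\sum_{2\le d<r}Q_{n,d}(P_n,\dots,P_n)\;,\qquad P_{n+1}=A_nP_n+\sum_{2\le k\le K_n}T_n^{(k)}\;.$$
Thus $\deg P_n\le\max\{1,K_n\}$, which is the required bound on the degree.

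\st{Lemma 3.2} {\it If $\delta$ is sufficiently small, then for all $n\ge0$ we have $\NN(P_n)\le2De^{-an}$ and}
\begin{equation}\label{err}
\|P_{n+1}(u)-f_n(P_n(u))\|\le Ce^{-bn}\big(\theta_n+\delta^{r-1}e^{-(ra-b)n}\big)\|u\|\;,\qquad\|u\|\le\delta\;.
\end{equation}

\pf{Proof of Lemma 3.2} We have $\NN(P_0)\le D$. Suppose that $\NN(P_n)\le2De^{-an}$, and write
$$|P_n^{(k)}|=c_k\,e^{-an-\lambda(k^p-k)}\;,\qquad\sum_kc_k\le2D\;.$$
If $k_1+\dots+k_d=k$, then $k_1^p+\dots+k_d^p\ge d^{1-p}k^p$ by convexity. So the part of degree $k$ of $Q_{n,d}(P_n,\dots,P_n)$ has norm at most
\begin{equation}\label{coef}
C\,c_{d,k}\exp\big(-dan-\lambda d^{1-p}k^p+\lambda k\big)\;,
\end{equation}
where $c_{d,k}=\sum_{k_1+\dots+k_d=k}c_{k_1}\cdots c_{k_d}$. Note that $\sum_kc_{d,k}\le(2D)^d$.

{\bf Case 1:} $2\le k\le K_n$. By (\ref{conv}) and (\ref{Kn}),
$$\lambda k^p(1-d^{1-p})\le(d-1)(an-\sigma_n)\;.$$
Hence (\ref{coef}), multiplied by the weight $e^{\lambda(k^p-k)}$, is at most $Cc_{d,k}e^{-an-\sigma_n}$. This case occurs only when $K_n\ge2$, and then $e^{-\sigma_n}=\theta_n$. Summing over $k$ and $d$ gives
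$$e^{a(n+1)}\NN(P_{n+1})\le e^{an}\NN(P_n)+C\theta_n\;.$$
By (\ref{sum}), $C\sum\theta_n\le D$ for small $\delta$. The first assertion follows by induction.

{\bf Case 2:} $k>K_n$ and $k\ge2$. Now (\ref{conv}) and (\ref{Kn}) give $\lambda d^{1-p}k^p\ge(\kappa-d)(an-\sigma_n)$. Therefore
$$-dan-\lambda d^{1-p}k^p\le-bn+\kappa\sigma_n\le-bn+\lambda k/2\;.$$
For $\|u\|\le\delta=e^{-4\lambda}$ we have $\|u\|^k\le e^{-2\lambda k}\|u\|$. So the value at $u$ of the term estimated in (\ref{coef}) has norm at most
$$Cc_{d,k}\,e^{-bn-\lambda k/2}\|u\|\le Cc_{d,k}\,e^{-bn}\theta_n\|u\|\;.$$

By (\ref{taylor}), $f_n(P_n(u))-P_{n+1}(u)$ is the sum of the terms of Case 2 and of $S_n(P_n(u))$. Since $\|P_n(u)\|\le\NN(P_n)\|u\|\le2De^{-an}\|u\|$, the last term has norm at most $Ce^{-ran}\delta^{r-1}\|u\|$. This proves (\ref{err}).\qed

\pf{Proof of Proposition 3.1} By (\ref{p2}), $\|dF_{n+1}(w)^{-1}\|\le Ce^{bn}$ for $\|w\|\le r_0$. Consequently, a segment of length $L$ starting at $F_{n+1}(w)$ lifts under $F_{n+1}$ to a path of length at most $Ce^{bn}L$ starting at $w$, provided that $\|w\|+Ce^{bn}L<r_0$.

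Let $h_0={\rm id}$, and suppose that $h_n$ has been constructed. Then $f_n(P_n(u))=F_{n+1}(h_n(u))$. Lift the segment joining this point to $P_{n+1}(u)$, and let $h_{n+1}(u)$ be the endpoint of the lift. By (\ref{err}),
\begin{equation}\label{hn}
\|h_{n+1}(u)-h_n(u)\|\le C\big(\theta_n+\delta^{r-1}e^{-(ra-b)n}\big)\|u\|\;.
\end{equation}
Since $ra>b$, it follows from (\ref{sum}) that for small $\delta$ the right-hand sides add up to at most $\|u\|/2$. If also $2\delta<r_0$, all the lifts exist and the induction continues. Finally, $h_n=F_n^{-1}\circ P_n$ is continuous.\qed

\pf{Proof of Theorem 1.1} Use Proposition 3.1 with $\delta=2C_0\delta_2$ and $n=[t]$. Let $\rho\le\delta$ and $\|w\|\le\rho/2$. The map $u\mapsto w+u-h_n(u)$ sends the ball of radius $\rho$ into itself, so by Brouwer's theorem $w=h_n(u)$ for some $u$ in this ball. Hence
$$\ell(F_n,\rho/2)\le\ell(P_n,\rho)\le\ell(F_n,2\rho)\;.$$
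Together with (\ref{diam}), this gives for $i=1,2$
$$C_0^{-1}\ell\big(P_n,\delta_i/(2C_0)\big)\le\diam\phi_t(B^s(x,\delta_i))\le C_0\,\ell(P_n,2C_0\delta_i)\;.$$
If $\delta_0$ is small, then $|\log\delta|\ge|\log\delta_2|/2$, so $\deg P_n\le K$ with $K$ as in (\ref{main}). Lemma 2.1 yields $\Delta_t\le C_0^2(8C_0^2\delta_2/\delta_1)^K$. It also yields $\Delta_t\ge\delta_2/(8C_0^4K\delta_1)$ when $\delta_2\ge4C_0^2\delta_1$. In the remaining case the lower bound follows from $\Delta_t\ge1$.\qed

\noindent
{\bf Remark 3.3.} Suppose that $r=\kappa>2$. The strict inequality $r>\kappa$ was used only to sum (\ref{hn}). So Proposition 3.1 remains true for $n\le\delta^{1-r}/C$, and (\ref{main}) remains true for $t\le\delta_2^{1-r}/C$.

Assume now that the whole flow is $\kappa$-pinched. Fix small $\delta_1<\delta_2$, let $t$ be large, and put $t_0=C_1\log t$. Both sets $\phi_{t_0}(B^s(x,\delta_i))$ lie between the stable balls about $\phi_{t_0}(x)$ of radii $\delta_1e^{-bt_0}/C$ and $Ce^{-at_0}$. If $C_1$ is large enough, (\ref{main}) applies to these two balls at time $t-t_0$. It gives, uniformly in $x$,
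$$\log\Delta_t(x;\delta_1,\delta_2)=O\big(t^\beta(\log t)^{1-\beta}\big)\;.$$

\subsection{\sc Lyapunov regular points}

A positive function $R$ on $\LL$ is a {\it Lyapunov $\mu$-regularity function} if $e^{-\mu}\le R(\phi_1(x))/R(x)\le e^\mu$. We use the following standard facts (see \cite{BP}). Over $\LL$ there is an invariant splitting $E^s=\bigoplus_iE_i$ with exponents $-a_1>-a_2>\dots$, which are constant along orbits. For each $\mu>0$ there is a $\mu$-regularity function $R\ge2$ such that the projections onto the spaces $E_i(x)$ have norms at most $R(x)$, and
\begin{equation}\label{lyap}
R(x)^{-1}e^{-(a_i+\mu)n}\|v\|\le\|d\phi_n(x)v\|\le R(x)e^{-(a_i-\mu)n}\|v\|
\end{equation}
for $v\in E_i(x)$ and $n\ge0$.

\pf{Proof of Theorem 1.4} Let $\alpha=\min\{r-1,1\}$ and $0<\mu\le\min\{1,\alpha a_0/10\}$. Fix $x\in\LL$ and write $R=R(x)$. In this proof the constants $C,C_1,C_2$ depend only on the flow and $r$, and not on $\mu$ or $x$. Since $R\ge2$, constant factors can be absorbed into powers of $R$.

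Put $L_{j,n}=A_{n-1}\cdots A_j$ and $\Lambda_n=\|L_{0,n}\|$. By (\ref{lyap}),
$$R^{-1}e^{-(a_1+\mu)n}\le\Lambda_n\le R^Ce^{-(a_1-\mu)n}\;.$$
Let $v\in E_i(x_j)$ be a unit vector and $n\ge j$. If $a_i\le a_1+2\mu$, then
$$\|L_{j,n}v\|\le\Lambda_n\|L_{0,j}^{-1}v\|\le Re^{(a_1+3\mu)j}\Lambda_n\;.$$
If $a_i>a_1+2\mu$, then (\ref{lyap}) at $x_j$ gives
$$\|L_{j,n}v\|\le Re^{\mu j}e^{-(a_1+\mu)(n-j)}\le R^2e^{(a_1+2\mu)j}\Lambda_n\;.$$
Taking the projections into account, we get $\|L_{j,n}\|\le R^Ce^{(a_1+4\mu)j}\Lambda_n$. Hence $\|L_{j+1,n}\|\,\Lambda_j\le R^Ce^{5\mu j}\Lambda_n$ for $j<n$.

Let $\|u\|\le r_0$ and $w_n=\|F_n(u)\|/\Lambda_n$. We have
$$F_n(u)-L_{0,n}u=\sum_{j<n}L_{j+1,n}\big(f_j(F_j(u))-A_jF_j(u)\big)$$
and $\|f_j(v)-A_jv\|\le C\|v\|^{1+\alpha}$. With (\ref{contr}), this gives
\begin{equation}\label{voc}
\frac{\|F_n(u)-L_{0,n}u\|}{\Lambda_n}\le R^{C_1}\|u\|^\alpha\sum_{j<n}e^{-\alpha a_0j/2}w_j\;.
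\end{equation}
Choose $j_0\le C\log R$ with $R^{C_1}\sum_{j\ge j_0}e^{-\alpha a_0j/2}\le1/2$. For $j<j_0$, (\ref{contr}) gives $w_j\le C_0^{j+1}\|u\|\le R^C\|u\|$. So (\ref{voc}) implies
$$w_n\le R^C\|u\|+\tfrac12\max_{j<n}w_j\;,$$
and by induction $w_n\le2R^C\|u\|$ for all $n$. Substituting this into (\ref{voc}), we obtain
$$\|F_n(u)-L_{0,n}u\|\le R^{C_2}\Lambda_n\|u\|^{1+\alpha}\;.$$

For $\delta\le r_0$, the bound on $w_n$ gives $\ell(F_n,\delta)\le R^C\delta\Lambda_n$. Now take $u$ with $\|u\|=\delta(2R^{C_2})^{-1/\alpha}$ and $\|L_{0,n}u\|=\Lambda_n\|u\|$. Then $\|F_n(u)\|\ge\Lambda_n\|u\|/2$, so $\ell(F_n,\delta)\ge R^{-C}\delta\Lambda_n$. By (\ref{diam}), the theorem holds with $\delta_0=r_0/C_0$ and $G=R^C$, once $\mu\le\ep/C$.\qed

\section{\sc Flows with extremal distortion}

\subsection{\sc Prescribing the maps on stable manifolds}

Fix three open discs $V_0,V_1,V_2\subset\T^2$ with disjoint closures. Let $V_l'$ be the concentric closed discs of half the radius. Let $H_0$ be a power of $\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$, with eigenvalues $e^{\pm c}$.

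Every sufficiently long unstable segment meets each $V'_l$ in a segment of a fixed length. We take the power so large that the image of such a short segment is again sufficiently long. A nested intervals argument then shows that for every $\omega\in\{0,1,2\}^{\mathbb N}$ there is $z\in\T^2$ with $H_0^nz\in V'_{\omega_n}$ for all $n\ge0$. The number $c$ is fixed from now on.

\st{Lemma 4.1} {\it Let $0<\ep<a\le c\le b'$, $m\ge2$ and $1<r\le\infty$. Let $g_0,g_1,g_2$ be $C^r$ maps of $\R^m$ fixing $0$. Assume that the matrices $dg_l(0)$ have all singular values in $[e^{-b'},e^{-a}]$ and have determinants of the same sign. Then there is a transitive $C^r$ Anosov flow with $\dim E^s=m+1$ and the following properties.}

(i) {\it For some $D$, all points are $(a-\ep,b'+\ep,D)$-pinched.}

(ii) {\it For every $\omega\in\{0,1,2\}^{\mathbb N}$ there is a point $x$ such that, in isometric coordinates on small local stable manifolds centred at $x$ and $\phi_n(x)$,}
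$$\phi_n(\zeta,s)=(e^{-cn}\zeta,G_n(s))\;,\qquad G_n=g_{\omega_{n-1}}\circ\dots\circ g_{\omega_0}\;,\qquad(\zeta,s)\in\R\times\R^m.$$

\pf{Proof of Lemma 4.1} Let $H=H_0\oplus\dots\oplus H_0\oplus(\pm H_0)$ act on $\T^{2m}$, where the sign is that of $\det dg_l(0)$. In orthonormal coordinates near $0$,
$$H(s,w)=(e^{-c}Js,e^cJw)\;,\qquad J=\diag(1,\dots,1,\pm1)\;.$$
By the polar decomposition,
$$g_l(e^cJs)=e^{\Omega_l}e^{\Sigma_l}s+\varrho_l(s)\;,$$
where $\Omega_l$ is antisymmetric, $\Sigma_l$ is symmetric with spectrum in $[c-b',c-a]$, and $\varrho_l$ vanishes at $0$ together with its derivative. That interval contains $0$. So for $0\le\tau\le1$ the singular values of $B_l(\tau)=e^{\tau\Omega_l}e^{\tau\Sigma_l}$ lie in $[e^{c-b'},e^{c-a}]$.

Given $\eta>0$, take a smooth function $\chi:\R^m\to[0,1]$ which equals $1$ near $0$, vanishes for $\|s\|\ge\eta$, and satisfies $\|s\|\,\|d\chi(s)\|\le\eta$. A slowly varying function of $\log\|s\|$ will do. Put
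$$\vartheta_l^\tau(s)=B_l(\tau\chi(s))\,s+\tau\chi(s)\varrho_l(s)\;.$$
Then $d\vartheta_l^\tau(s)-B_l(\tau\chi(s))\to0$ uniformly as $\eta\to0$. Fix $\eta$ so small that the singular values of $e^{-c}d\vartheta_l^\tau$ lie in $[e^{-b'-\ep/2},e^{-a+\ep/2}]$ and the ball $\|s\|\le\eta$ fits in the coordinate chart. Each $\vartheta_l^\tau$ is a local diffeomorphism of $\R^m$ equal to the identity outside a ball, hence a diffeomorphism. Also $\vartheta_l^0={\rm id}$.

Take smooth functions $\psi_l:\T^2\to[0,1]$ with disjoint supports and $\psi_l=1$ on $V_l$. Take a smooth function $\psi:\R^m\to[0,1]$ with small support and $\psi=1$ near $0$. For $z$ in the support of $\psi_l$, define a diffeomorphism of $\T^{2m}$ by
$$\Theta_z(s,w)=\big(\vartheta_l^{\psi_l(z)\psi(w)}(s),w\big)\;,$$
extended by the identity outside the chart. For other $z$ let $\Theta_z={\rm id}$. Then $f(z,y)=(H_0z,\Theta_z(Hy))$ is a $C^r$ diffeomorphism of $\T^2\times\T^{2m}$.

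Let $E=\R\oplus\R^m$ be the stable bundle of the linear map $H_0\oplus H$. The derivative $df$ preserves $E$, and it acts on the quotient by $E$ in the same way as the linear map. On $E$ it is block triangular, with diagonal blocks $e^{-c}$ and $e^{-c}d\vartheta_l^\tau J$. Multiplying the norm on the first summand by a large constant makes the off-diagonal block as small as we wish. In the new norm the singular values of $df|_E$ lie in $[e^{-b'-\ep},e^{-a+\ep}]$.

Thus $df$ contracts $E$ and expands the quotient, so $f$ is Anosov with stable bundle $E$. An Anosov diffeomorphism of a torus is conjugate to a linear one \cite{Ma}, and is therefore transitive.

Let $\phi_t$ be the suspension of $f$ with roof function $1$. Varying $\tau$ gives an isotopy from $f$ to $H_0\oplus H$. It identifies the two mapping tori by a $C^r$ diffeomorphism which is the identity near the zero section. We use the resulting smooth structure, and a smooth metric which is the flat product metric near that section. Then (i) holds.

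For (ii), take $x=(z,0)$ with $H_0^nz\in V'_{\omega_n}$ for all $n\geq 0$. The stable leaves are affine and uniformly contracted. So the $n$-th image of a small stable disc about $x$ lies over $V_{\omega_n}$, and it stays in the region where the cut-off functions $\chi$ and $\psi$ equal $1$. There $f$ acts on the stable leaf as $(\zeta,s)\mapsto(e^{-c}\zeta,g_{\omega_n}(s))$.\qed

For the point $x$ in (ii) and all small $\delta$ we have
\begin{equation}\label{dd}
\frac12\le\frac{\diam\phi_n(B^s(x,\delta))}{e^{-cn}\delta+\ell(G_n,\delta)}\le2\;.
\end{equation}

\subsection{\sc Repeated squaring}

Fix $\kappa>2$, and put
$$b=c\;,\qquad a=c/\kappa\;,\qquad q=2^{1/\beta(\kappa)}=\frac{2(\kappa-1)}{\kappa-2}>2\;.$$
Then $aq/(q-2)=b-a$. Fix $\gamma\in(2,q)$, and choose integers $0=t_0<t_1<\dots$ with all differences $t_{i+1}-t_i$ odd and $t_i=q^i-\gamma^i+O(1)$. Write $n_i=t_{i+1}-1$. Define $u_i=0$ for $i\le0$ and $u_{i+1}=2u_i+an_i$ for $i\ge0$. Solving this recursion gives
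\begin{equation}\label{ui}
u_i=(b-a)t_i-\nu\gamma^i+O(2^i)\;,\qquad\nu=a\Big(\frac{\gamma}{\gamma-2}-\frac q{q-2}\Big)>0\;.
\end{equation}

The parameters $m\ge2$, $b'>b$ and the integers $0\le N_i\le n_i-t_i$ will be chosen later. Let $J=\diag(1,\dots,1,(-1)^{m-1})$ and
$$g_0=e^{-a}J\;,\qquad g_1=\diag(e^{-a},e^{-b'},\dots,e^{-b'})J\;,$$
$$g_2(s)=e^{-a}(s_m+s_1^2,\,s_1,\dots,s_{m-1})\;.$$
Lemma 4.1 applies to these maps. On the block $t_i\le n<t_{i+1}$, let $\omega$ consist of $n_i-t_i-N_i$ letters $0$, then $N_i$ letters $1$, then one letter $2$. The matrix $J$ occurs an even number of times in each block, so its effect cancels. Let $x$ be the corresponding point.

Put $v_i=(b'-a)N_i$ for $i\ge0$ and $v_i=0$ for $i<0$. Let $y(n)=e^{an}G_n(s)$. Between the times $t_i$ and $n_i$, the coordinate $y_1$ does not change and the other coordinates are multiplied by $e^{-v_i}$. The last step of the block replaces $y$ by $(y_m+e^{-an_i}y_1^2,y_1,\dots,y_{m-1})$.

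Define polynomials $\xi_i(s)$ by $\xi_{1-l}=s_l$ for $1\le l\le m$, and by $y_1(t_i)=e^{-u_i}\xi_i$ for $i\ge0$. Then
\begin{equation}\label{yl}
y_l(n_i)=\exp\Big(-u_{i+1-l}-\sum_{j=i+2-l}^iv_j\Big)\,\xi_{i+1-l}\;,\qquad1\le l\le m\;,
\end{equation}
and
\begin{equation}\label{rec}
\xi_{i+1}=\xi_i^2+e^{-\sigma_i}\xi_{i+1-m}\;,\qquad\sigma_i=u_{i+1-m}-u_{i+1}+\sum_{j=i+2-m}^iv_j\;.
\end{equation}
For $i\ge0$, the polynomial $\xi_i$ has degree $2^i$, non-negative coefficients and no constant term. It contains the monomial $s_1^{2^i}$ with coefficient $1$.

If the $\sigma_i$ are bounded below, then (\ref{rec}) gives $\xi_i(1,\dots,1)\le e^{C2^i}$. In that case, with a larger $C$,
\begin{equation}\label{xi}
|\xi_i(s)|+\|d\xi_i(s)\|\le e^{C2^i}\;,\qquad\|s\|\le1\;.
\end{equation}

\st{Lemma 4.2} {\it Assume that $\sigma_i/2^i\to\infty$ and $\liminf q^{-i}(v_i-u_i)>0$. Then for all small $0<\delta_1<\delta_2$,}
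$$\liminf_{i\to\infty}\,n_i^{-\beta(\kappa)}\log\Delta_{n_i}(x;\delta_1,\delta_2)>0\;.$$

\pf{Proof of Lemma 4.2} Let $M_i(\delta)=\ell(\xi_i,\delta)$ and $\tau=\delta_2/\delta_1>1$. The maximum defining $M_i(\delta)$ is attained at a point with non-negative coordinates. Hence
$$M_i(\delta)\ge\delta^{2^i}\;,\qquad M_i(\delta_2)\ge\tau M_i(\delta_1)\;,\qquad M_i^2\le M_{i+1}\le M_i^2+e^{-\sigma_i}M_{i+1-m}\;.$$
By (\ref{xi}) and the first assumption, $M_{i+1}(\delta_1)\le\sqrt\tau\,M_i(\delta_1)^2$ for large $i$. So the numbers
$$Z_i=\frac{M_i(\delta_2)}{\sqrt\tau\,M_i(\delta_1)}$$
satisfy $Z_i\ge\sqrt\tau>1$ and, for large $i$, $Z_{i+1}\ge Z_i^2$. Therefore $\liminf2^{-i}\log Z_i>0$.

Fix $\delta\in\{\delta_1,\delta_2\}$. On the ball $\|s\|\le\delta$, the maximum of $|y_1(n_i)|$ is $e^{-u_i}M_i(\delta)\ge e^{-u_i}\delta^{2^i}$. By (\ref{yl}) and (\ref{xi}), the other coordinates are at most $e^{-v_i+C2^i}$ in absolute value. The term $e^{-cn_i}\delta$ in (\ref{dd}), multiplied by $e^{an_i}$, is at most $e^{-(b-a)n_i}$, and $(b-a)n_i\sim qu_i$.

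Since $u_i\sim(b-a)q^i$ and $2^i=o(q^i)$, the second assumption shows that the first coordinate dominates all these terms for large $i$. By (\ref{dd}), $\Delta_{n_i}\ge Z_i/C$. It remains to note that $n_i^{\beta(\kappa)}\sim2^{i+1}$.\qed

\pf{Proof of Theorem 1.3 (a)} Take $m=2$ and $b'=2b$. For large $i$ choose $N_i$ so that
$$\sigma_i=v_i+u_{i-1}-u_{i+1}=i\,2^i+O(1)\;,$$
and let $N_i=0$ for the remaining $i$. By (\ref{ui}), $v_i\sim(b-a)(q-1/q)q^i$. Since $(b-a)(q-1/q)<(b'-a)(q-1)$, the constraint $N_i\le n_i-t_i$ holds for large $i$. Since $q-1/q>1$, Lemma 4.2 applies and gives the required growth.

We must check that $x$ is $(a,b,D)$-pinched for some $D$. Condition (\ref{p1}) follows from $\|dg_l(0)\|\le e^{-a}$ and $c>a$. The $\zeta$-direction is contracted at the rate $c=b$. So for (\ref{p2}) it suffices to bound
$$\log\|dy(n)^{-1}\|-(b-a)n$$
from above, uniformly in $n$ and in $\|s\|\le1$. Here $dy(n)$ is the derivative with respect to $s$.

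For $t_i\le n\le n_i$ we have
$$y(n)=\big(e^{-u_i}\xi_i,\ \pm e^{-u_{i-1}-v(n)}\xi_{i-1}\big)\;,\qquad v(n)=(b'-a)\max\{0,\,n-n_i+N_i\}\;.$$
By (\ref{rec}), the map $s\mapsto(\xi_i,\xi_{i-1})$ has constant Jacobian $\pm\exp(-\sum_{j<i}\sigma_j)$. With (\ref{xi}), this shows that the inverse of its derivative has norm at most $e^{Ci2^i}$ for $i\ge1$. Thus
$$\log\|dy(n)^{-1}\|-(b-a)n\le\max\{u_i,\,u_{i-1}+v(n)\}-(b-a)n+Ci2^i\;.$$
The right-hand side is convex in $n$, so it is largest at $n=t_i$ or at $n=n_i$. For large $i$, its values at these points are
$$u_i-(b-a)t_i+Ci2^i\qquad\text{and}\qquad u_{i+1}+\sigma_i-(b-a)n_i+Ci2^i\;.$$
By (\ref{ui}), both are at most $-\nu\gamma^i+O(i2^i)$, which tends to $-\infty$. This proves (\ref{p2}).\qed

\pf{Proof of Theorem 1.3 (b)} Choose $\kappa_1\in(2,\kappa)$ with $\beta(\kappa_1)>\beta'$, and carry out the construction with $\kappa_1$ in place of $\kappa$. Choose $b'>b$ and $\ep>0$ with $(b'+\ep)/(a-\ep)\le\kappa$. By Lemma 4.1(i), the flow will be $\kappa$-pinched for any $m$.

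Let $N_i=n_i-t_i$, and take $m$ so large that $(b'-a)(1-q^{1-m})>b-a$. Then
$$\sum_{j=i+2-m}^iv_j\sim(b'-a)(1-q^{1-m})q^{i+1}\;,\qquad u_{i+1}\sim(b-a)q^{i+1}\;,$$
so $\liminf q^{-i}\sigma_i>0$. Also $v_i\sim(b'-a)(q-1)q^i$, so $\liminf q^{-i}(v_i-u_i)>0$. Lemma 4.2 gives the result.\qed

\subsection{\sc Low smoothness}

\pf{Proof of Theorem 1.3 (c)} Choose $a$, $b'$ and $r'$ with $a+b'=2c$ and $r<r'<b'/a<\kappa$. Fix $0<\theta<(b'-r'a)/2$. On $\R^2$ let
$$g_0=g_1=\diag(e^{-a},e^{-b'})\;,\qquad g_2(s)=e^{-a}(s_2+\varphi(s_1),\,-s_1)\;.$$
Here $\varphi=\sum_{i\ge1}\varphi_i$, where each $\varphi_i$ will be smooth with compact support in $(0,\infty)$ and $\|\varphi_i\|_{C^r}\le2^{-i}$. Then $g_2$ is a $C^r$ diffeomorphism and $\varphi(0)=\varphi'(0)=0$. For small $\ep$, Lemma 4.1 gives a $\kappa$-pinched $C^r$ flow.

List the rational pairs $0<\delta_1<\delta_2<1$ so that each occurs infinitely often. We construct $\varphi$ and $\omega$ by induction. At step $i$ we arrange, for the $i$-th pair and some $n\ge i$, that
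\begin{equation}\label{goal}
\ell(G_n,\delta_2)>e^{\theta n}\big(e^{-cn}+\ell(G_n,\delta_1)\big)\;.
\end{equation}

Suppose that $\varphi_1,\dots,\varphi_{i-1}$ and the first $n_0$ letters of $\omega$ have been chosen. Write $G_{n_0}=(X,Y)$, computed with the current partial sum in place of $\varphi$. The function $X$ is open and $X(0)=0$. So its maxima $\alpha_1$ and $\alpha_2$ on the balls of radii $\delta_1$ and $\delta_2$ satisfy $0<\alpha_1<\alpha_2$. Take a smooth function $\chi$ with compact support in $(\alpha_1,\infty)$ which equals $1$ near $\alpha_2$. For a large integer $N$, put
$$\varphi_i(s_1)=e^{-r'aN}\chi(e^{aN}s_1)\;.$$
Extend $\omega$ by $N$ letters $1$, one letter $2$, and $N$ more letters $1$.

We have $\|\varphi_i\|_{C^r}=O(e^{-(r'-r)aN})$. So, as $N\to\infty$, adding $\varphi_i$ changes the maps $G_n$ with $n\le n_0$ by amounts which tend to $0$ uniformly on the unit ball. For large $N$, the strict inequalities obtained at earlier steps therefore persist. Moreover, for the modified $(X,Y)$, the function $\chi(X)$ vanishes on the ball of radius $\delta_1$ and takes the value $1$ on the ball of radius $\delta_2$.

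The functions $\varphi_j$ with $j<i$ vanish near $0$. Hence, for large $N$ and $n=n_0+2N+1$, on the unit ball
$$G_n=e^{-a}\big(e^{-2cN}Y+e^{-(r'+1)aN}\chi(X),\ -e^{-2cN}X\big)\;.$$
It follows that $e^{-cn}+\ell(G_n,\delta_1)=O(e^{-2cN})$, while $\ell(G_n,\delta_2)$ is at least a positive constant times $e^{-(r'+1)aN}$. Since $2c-(r'+1)a=b'-r'a>2\theta$, inequality (\ref{goal}) holds for large $N$. This completes step $i$.

For the limit function $\varphi$, all the inequalities (\ref{goal}) hold in non-strict form. Every interval $(\delta_1,\delta_2)$ contains a rational pair. So (\ref{dd}) shows that $\limsup t^{-1}\log\Delta_t(x;\delta_1,\delta_2)\ge\theta$ for all small $0<\delta_1<\delta_2$.\qed

\begin{thebibliography}{DMS}

\bibitem[AM]{AM} A. Abbondandolo and P. Majer, {\it Global stable manifolds in holomorphic dynamics under bunching conditions}, arXiv:1111.5197.

\bibitem[BP]{BP} L. Barreira and Ya. Pesin, {\it Lyapunov exponents and smooth ergodic theory}, Univ. Lecture Series 23, Amer. Math. Soc., 2002.

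\bibitem[BE]{BE} P. Borwein and T. Erd\'elyi, {\it Polynomials and polynomial inequalities}, Springer, 1995.

\bibitem[DMS]{DMS} B. Delarue, D. Monclair and A. Sanders, {\it Locally homogeneous Axiom A flows I: projective Anosov subgroups and exponential mixing}, arXiv:2403.14257.

\bibitem[F]{F} J. E. Forn\ae ss, {\it Short ${\mathbb C}^k$}, Adv. Stud. Pure Math. 42 (2004), 95--108.

\bibitem[GK]{GK} M. Guysinsky and A. Katok, {\it Normal forms and invariant geometric structures for dynamical systems with invariant contracting foliations}, Math. Res. Lett. 5 (1998), 149--163.

\bibitem[HPS]{HPS} M. Hirsch, C. Pugh and M. Shub, {\it Invariant manifolds}, Lecture Notes in Math. 583, Springer, 1977.

\bibitem[KS]{KS} B. Kalinin and V. Sadovskaya, {\it Normal forms for non-uniform contractions}, arXiv:1604.03963.

\bibitem[Ma]{Ma} A. Manning, {\it There are no new Anosov diffeomorphisms on tori}, Amer. J. Math. 96 (1974), 422--429.

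\bibitem[Me]{Me} K. Melnick, {\it Nonstationary smooth geometric structures for contracting measurable cocycles}, arXiv:1604.04423.

\bibitem[PS]{PS} H. Peters and I. M. Smit, {\it Adaptive trains for attracting sequences of holomorphic automorphisms}, arXiv:1408.0498.

\bibitem[St1]{St1} L. Stoyanov, {\it Spectra of Ruelle transfer operators for Axiom A flows}, Nonlinearity 24 (2011), 1089--1120.

\bibitem[St2]{St2} L. Stoyanov, {\it Regular decay of ball diameters and spectra of Ruelle operators for contact Anosov flows}, Proc. Amer. Math. Soc. 140 (2012), 3463--3478.

\bibitem[St3]{St3} L. Stoyanov, {\it Pinching conditions, linearization and regularity of Axiom A flows}, arXiv:1010.1594.

\bibitem[St4]{St4} L. Stoyanov, {\it Spectral properties of Ruelle transfer operators for regular Gibbs measures and decay of correlations for contact Anosov flows}, arXiv:1712.03103.

\bibitem[Y]{Y} Y. Yomdin, {\it Volume growth and entropy}, Israel J. Math. 57 (1987), 285--300.

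\end{thebibliography}

\end{document}
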